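\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\def\cO{\mathcal O}
\def\sA{\mathscr A}
\def\sE{\mathscr E}
\def\sG{\mathscr G}
\def\sP{\mathscr P}
\def\bZ{\mathbb Z}
\def\bQ{\mathbb Q}
\def\dep{\operatorname{dep}}
\def\ve{\varepsilon}
\newcommand{\hd}[1]{\medskip\noindent{\bf #1}}
\newcommand{\sect}[1]{\bigskip\noindent{\bf #1}\par\nobreak}
\newcommand{\pf}{\smallskip\noindent{\it Proof.} }
\newcommand{\done}{\hfill$\Box$}

\begin{document}
\title[Tame descent and component groups]{Tame descent and a uniform bound for the component groups of N\'eron models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $A$ be an abelian variety of dimension $g$ over a discretely valued field $K$ with perfect residue field of characteristic $p$, and let $\Phi(A)$ be the group of components of its N\'eron model. We prove that for every finite extension $K'/K$, the order of the kernel of $\Phi(A)\to\Phi(A_{K'})$ is bounded in terms of $g$ alone. It follows that $\Phi(A)$ has bounded order if the reduction of $A$ contains no torus, and a bounded number of generators in all cases. (For the prime-to-$p$ part, and for Jacobians, such bounds are due to Silverman, Lenstra--Oort and Lorenzini.) The proof describes the approximate fixed points of a wild Galois group as fixed points of the linearly reductive group schemes $\mu_n$.
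\end{abstract}
\maketitle

\noindent{\bf Introduction.} Let $\cO$ be a complete discrete valuation ring with field of fractions $K$, uniformizer $\pi$ and valuation $v$, where $v(\pi)=1$. Its residue field $k$ is assumed to be algebraically closed, of characteristic $p$. N\'eron models commute with strict henselization and completion, so the results apply to any discretely valued field with perfect residue field.

Let $A$ be an abelian $K$-variety of dimension $g$, $\sA$ its N\'eron model, and $\Phi(A)$ the finite group of components of $\sA_k$. Let $t$ be the dimension of the maximal torus of $\sA_k$. If $g=1$ and $t=0$, the classification of Kodaira and N\'eron gives $|\Phi(A)|\leqslant4$. The problem considered here is whether, for $t=0$ and arbitrary $g$, the order of $\Phi(A)$ is bounded in terms of $g$.

Silverman [Si] bounded the prime-to-$p$ part of $\Phi(A)$ when $A$ has potentially good reduction. Lenstra and Oort [LO] proved that $\sum_{\ell\ne p}(\ell-1)\,{\rm ord}_\ell|\Phi(A)|\leqslant 2g$ when the reduction is purely additive, and the prime-to-$p$ part was analysed in general by Lorenzini [L2] and Edixhoven [E2]. The $p$-part is under control for tamely ramified $A$ [E1], for Jacobians of pointed curves [L1], and, through uniformization, for potentially toric reduction [BX]. For arbitrary $A$, McCallum and Edixhoven--Liu--Lorenzini [ELL] showed that the kernel of $\Phi(A)\to\Phi(A_{K'})$ is killed by $[K':K]$. This bounds its exponent but not its number of generators. We know of no earlier bound for the latter that depends only on $g$, even for potentially good reduction. The results on wildly ramified abelian varieties in [HN] and in the recent paper [OV] likewise concern special classes.

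We prove that {\it the kernel of $\Phi(A)\to\Phi(A_{K'})$ has order at most $c(g)$}, where $c(g)$ is independent of $A$, $K$, $K'$ and $p$ (Theorem 4.6). Consequently $\Phi(A)$ has a subgroup of bounded index generated by $t$ elements (Corollary 4.7), which settles the problem. Our constant is not explicit, and we do not prove the Lenstra--Oort inequality with the term $\ell=p$ included.

The fixed-point set-up is as in the tame descent of Prasad [P], which builds on [E1]. There a $K$-group is written as the group of $\Theta$-fixed points of a Weil restriction. Its integral models are then the fixed points of smooth models, and they are smooth because $p\nmid|\Theta|$. If $\Theta$ is the Galois group of a wild extension over which $A$ becomes semi-stable, this smoothness fails, and the number of dilatations needed to restore it is not bounded. But $\mu_n$ is linearly reductive for every $n$. We realize the formal groups of points fixed by $\Theta$ modulo $\pi^\tau$ as the $\mu_n$-fixed points of smooth formal groups over $\cO[\pi^{1/n}]$, allowing $p\mid n$. Over these rings the dilatations assemble into finitely many weighted dilatations (\S2). We show in \S3 that their number and their complexity are bounded, and in \S4 that each of them creates boundedly many components.

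Several other ideas are borrowed. Weighted centres with a decreasing invariant are used in [ATW], and Proposition 2.4 is modelled on Hironaka's preparation of vertices. The elimination in 2.1 follows Tits's treatment of $p$-polynomials [CGP, App.\,B] and its valued version in [DK]. The contraction of degrees by Cartier operators is used as in [An], and ultraproducts are used as in [DS].

In \S\S1--3 we assume that $p>0$. If $K$ has characteristic $p$, then $v(p)=\infty$.

\sect{1. Polydiscs and $\mu_n$-fixed points}

\hd{1.1. Polydiscs.} To $\rho\in\bQ^d$ we attach the {\it polydisc} $D(\rho)$, with coordinates $u_1,\dots,u_d$ of {\it weights} $\rho_1,\dots,\rho_d$. For $h=\sum a_Iu^I\in K[[u]]$ put $w(h)=\inf_I(v(a_I)+I\cdot\rho)$. Let $D(\eta)$ be a second polydisc, of dimension $d'$. The {\it depth} of a $d'$-tuple $h$ of series, or of scalars, is
$$\dep h=\min_j\,(w(h_j)-\eta_j).$$
A {\it morphism} $D(\rho)\to D(\eta)$ is a tuple of series without constant term and of depth $\geqslant0$. A {\it point} of $D(\eta)$ is an element of $K^{d'}$ of depth $>0$.

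Let $\cO_n=\cO[s]/(s^n-\pi)$, and write $\pi^a$ for $s^{na}$. Choose $n$ so that $n\rho$ and $n\eta$ are integral, and put $y_i=\pi^{-\rho_i}u_i$. We grade $\cO_n[[y]]$ by $\frac1n\bZ/\bZ$, giving $s$ the weight $-1/n$ and $y_i$ the weight $\rho_i$. This grading is an action of $\mu_n$. The {\it normalized components} $\pi^{-\eta_j}h_j$ of a morphism are arbitrary elements of weight $\eta_j$ in the ideal $(y)$. Thus morphisms of polydiscs are the $\mu_n$-equivariant morphisms of pointed smooth formal $\cO_n$-schemes. In particular they can be reduced modulo $\pi^a$, and the inverse and implicit function theorems hold for them. By {\it the reduction} we mean reduction modulo $s$.

\hd{1.2. Fixed points.} A polydisc $X$ with integral weights is an ordinary pointed smooth formal $\cO$-scheme. A morphism $X\to D(\rho)$ is a $\mu_n$-fixed pointed morphism from $X$ to the Weil restriction of ${\rm Spf}\,\cO_n[[y]]$. Since $w$ takes integral values on $X$, this is the same as a morphism $X\to D(\lceil\rho\rceil)$. So {\it the $\mu_n$-fixed points are represented by the smooth formal $\cO$-scheme $D(\lceil\rho\rceil)$}. This is the counterpart of [P, 2.5(i)], and it holds whether or not $p$ divides $n$.

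\hd{1.3. Groups.} A {\it group} will mean a commutative group object in the category of polydiscs. Its law is written $\oplus$. If $H=D(\eta)$ is a group and $\tau\geqslant0$ is rational, then $H(\tau):=D(\eta+\tau)$ is a group with the same law. We have
$$\dep\big((a\oplus b)-(a+b)\big)\geqslant\dep a+\dep b.\eqno(1)$$
Hence the law of $H(\tau)$ is additive modulo $\pi^\tau$.

\hd{1.4. Typical curves.} We recall some facts about curves in a commutative smooth formal group over a $\bZ_{(p)}$-algebra [Zi, Ch.\,IV]. Cartier's projector onto the $p$-typical curves is additive, $u$-adically continuous, and preserves linear terms. It commutes with homomorphisms, with base change and with the substitutions $u\mapsto cu^{p^a}$. If $e_j$ are typical curves whose tangent vectors form a basis, the typical curves are the sums $\bigoplus_{a,j}e_j(c_{aj}u^{p^a})$. So the lowest degree occurring in a nonzero typical curve is a power $q$ of $p$, and the curve is a series in $u^q$. In an additive group, a typical curve has only terms of $p$-power degree.

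A {\it curve} in a group $G$ is a morphism from a one-dimensional polydisc to $G$. The projector carries such curves to such curves, as one sees by applying it over $K$ and over $\cO_n$.

\sect{2. Approximate kernels}

\hd{2.1. Frames.} Let $\varphi:G\to H=D(\eta)$ be a homomorphism of groups, of dimensions $d$ and $d'$. A {\it frame} is a family of typical curves $\gamma_i:D(\rho_i)\to G$ such that
$$Y:D(\rho)\to G,\qquad Y(u)=\gamma_1(u_1)\oplus\cdots\oplus\gamma_d(u_d),$$
is an isomorphism. Applying the projector to the coordinate axes gives a frame. Modulo $\bZ$, the $\rho_i$ are the weights of $G$. Write
$$\varphi\gamma_i(u)=\sum_{r\geqslant1}a_{ir}u^r,\qquad m_{ir}=\dep a_{ir}+r\rho_i\geqslant0 .$$
The {\it order} $q_i$ is the least $r$ with $m_{ir}=0$, or $\infty$ if there is none. We put $a/\infty=0$. Let $\Omega$ be the set of $i$ with $q_i<\infty$. For $i\in\Omega$, $q_i$ is a power of $p$ by 1.4. We put $c_i=a_{iq_i}$, and let $\bar c_i\in k^{d'}$ be the corresponding coefficient of the reduction of $\varphi\gamma_i$. Its $j$-th entry vanishes unless $\eta_j\equiv q_i\rho_i$ modulo $\bZ$.

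For $\lambda\in\bQ$ let $\Omega_\lambda=\{i\in\Omega\mid\lambda/q_i+\rho_i\in\bZ\}$. A subset $J\subset\Omega$ is {\it independent} if, for every $\lambda$, the vectors $\bar c_i$, $i\in J\cap\Omega_\lambda$, are linearly independent. The frame is {\it reduced} if $\Omega$ is independent. In that case, for scalars $h_i$, or for series $h_i$ with $w(h_i)>-\infty$ on any polydisc,
$$\dep\sum_{i\in\Omega}c_ih_i^{q_i}=|h|,\qquad\text{where}\quad|h|:=\min_{i\in\Omega}q_i\,(w(h_i)-\rho_i).\eqno(2)$$
Indeed, for scalars the indices attaining the minimum $\lambda$ lie in $\Omega_\lambda$. For series, raising to the power $q_i$ is additive up to terms of higher value, and we apply the scalar case to the coefficient of each monomial.

The {\it type} of a reduced frame is the list of its orders, arranged increasingly. Types are well ordered lexicographically. We write $Q$ for the largest finite order ($Q=1$ if $\Omega$ is empty).

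Suppose that $J$ is independent, that $l\in\Omega$ satisfies $q_l\geqslant q_i$ for all $i\in J$, and that $J\cup\{l\}$ is not independent. A linear relation provides elements $x_i\in K$, each either zero or of valuation $\rho_i-\rho_lq_l/q_i$, such that
$$\gamma_l(u)\oplus\bigoplus_{i\in J}\gamma_i(x_iu^{q_l/q_i})\eqno(3)$$
has order $>q_l$. Replacing $\gamma_l$ by this curve gives another frame.

\hd{Lemma 2.2.} {\em Given a frame, let $J$ be an independent set such that $q_i\leqslant q_l$ whenever $i\in J$ and $l\notin J$. Then there is a reduced frame in which the curves indexed by $J$ are unchanged and the other orders are not smaller. In particular, reduced frames exist.}

\pf Take $l\in\Omega\setminus J$ of least order. If $J\cup\{l\}$ is independent, add $l$ to $J$; otherwise replace $\gamma_l$ by (3). Repeat this. If the process does not stop, $J$ is eventually constant and the orders outside $J$ tend to $\infty$. The corrections in (3) then tend to zero $u$-adically, and the limit is a frame with $\Omega=J$.\done

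\medskip
For a reduced frame we put
$$\ve=\inf\Big\{\frac{m_{ir}}{1-r/q_i}\ \Big|\ 1\leqslant i\leqslant d,\ r<q_i\Big\}.$$
If $n$ is a common denominator of the weights of $G$ and $H$, then $\ve$ is either $\infty$ or a positive multiple of $1/(n\,Q!)$.

\hd{Proposition 2.3.} {\em Fix a reduced frame and a rational number $\delta$ with $0\leqslant\delta\leqslant\ve$. Let $h$ be a morphism from a polydisc to $D(\rho)$, or a point of $D(\rho)$. Then $\dep\varphi Y(h)\geqslant\delta$ if and only if $|h|\geqslant\delta$.}

\pf We have $m_{ir}+r\delta/q_i\geqslant\delta$ for all $i$ and $r$, which proves sufficiency. Now let $\lambda=|h|<\delta$. In $\varphi\gamma_i(h_i)$, the terms with $r<q_i$ have depth at least $\ve(1-r/q_i)+\lambda r/q_i>\lambda$. If $\lambda>0$, the terms with $r>q_i$ also have depth $>\lambda$, and (1) and (2) give $\dep\varphi Y(h)=\lambda$.

If $\lambda=0$, then $h$ is a morphism. Let $o$ be the minimum, over $i\in\Omega$, of $q_i$ times the order of vanishing of the reduction of $h_i$. The reductions of $\varphi Y(h)$ and of $\sum c_ih_i^{q_i}$ have the same part of degree $o$. It is nonzero by (2), so again $\dep\varphi Y(h)=\lambda$.\done

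\medskip
Thus $G_\delta:=D\big((\rho_i+\delta/q_i)_i\big)$, mapped to $G$ by $Y$, represents the functor of morphisms $x$ to $G$ with $\dep\varphi x\geqslant\delta$. Hence it is a group, and $\varphi$ induces a homomorphism $\varphi_\delta:G_\delta\to H(\delta)$. The $\gamma_i$, with their new weights, form a frame for $\varphi_\delta$. In this frame $m_{ir}$ is replaced by $m_{ir}+r\delta/q_i-\delta$. As $H(\delta)$ is additive modulo $\pi^\delta$, 1.4 shows that
$$m_{ir}+r\delta/q_i\geqslant2\delta\quad\text{if $r$ is not a power of $p$.}\eqno(4)$$

\hd{Proposition 2.4.} {\em Given a reduced frame and a number $\tau>0$, there is a reduced frame of the same type such that either $\ve\geqslant\tau$, or $\varphi_\ve$ has a reduced frame of smaller type.}

\pf Consider the reduced frames with the given $\rho_i$ and $q_i$, and suppose that they all have $\ve<\tau$. The possible values of $\ve$ are discrete, so we can choose a frame with $\ve$ maximal. Call a pair $(i,r)$ {\it critical} if $r<q_i$ and $m_{ir}=\ve(1-r/q_i)$. The reduction of $H(\ve)$ is additive. The reduction of $\varphi_\ve\gamma_i$ consists of the terms given by the critical pairs $(i,r)$ and, if $i\in\Omega$, of the term of degree $q_i$, whose coefficient is $\bar c_i$.

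Take a critical pair $(l,r)$ with $r$ minimal, and let $J=\{i\mid q_i\leqslant r\}$. No element of $J$ occurs in a critical pair. So for $\varphi_\ve$ the elements of $J$ keep their orders and $J$ remains independent. The index $l$ acquires the order $r$, and every other index has order $\geqslant r$. If $J\cup\{l\}$ is independent for $\varphi_\ve$, Lemma 2.2 gives a reduced frame of smaller type.

Otherwise apply (3) to $\varphi_\ve$. This adds to $\gamma_l$ curves $\gamma_i(x_iu^{r/q_i})$, $i\in J$, where for $x_i\neq0$
$$v(x_i)+r\rho_l/q_i-\rho_i=(\ve/q_i)(1-r/q_l)>0 .$$
The reduction of $\gamma_l$ in $G$ is therefore unchanged, and we obtain a reduced frame for $\varphi$ with the same weights and orders. It is still a frame of $G_\ve$. In the reduction of $\varphi_\ve\gamma_l$ the term of degree $r$ has been removed and nothing else has changed.

Repeat this, passing to the $u$-adic limit if $r$ tends to $\infty$. If no smaller type ever appeared, all critical pairs would be removed, contradicting the maximality of $\ve$.\done

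\sect{3. Uniformity}

\medskip
The frames of \S2 come from limiting processes. We will show that $G_\delta$ nevertheless has algebraic coordinates, of complexity bounded in terms of that of $\varphi$.

\hd{3.1. Sequences.} Fix $p$ and a nonprincipal ultrafilter on the positive integers. In this section $K$, and every object over it, is a sequence indexed by $\nu$, and assertions are meant for almost all $\nu$. {\it Constant} means independent of $\nu$, so a bounded sequence of integers is constant. Dimensions are assumed to be constant. Weights, and the numbers $\tau,\delta,\lambda$ below, may vary with $\nu$ but have constant denominators.

For constant $n$, the ultraproduct $V_n$ of the rings $\cO_n$ is a henselian valuation ring. Let $\mathfrak m$ be its maximal ideal and $k^*$ its residue field. The henselization $V_n[y]^h$ of $V_n[y]$ at $(\mathfrak m,y)$ maps to the ultraproduct of the rings $\cO_n[[y]]$, because the latter is henselian.

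\hd{Lemma 3.2.} {\em This map is injective. An element of $V_n[y]^h$ whose image is divisible by $a\in V_n$ is itself divisible by $a$.}

\pf Let $f\ne0$ lie in the local ring $B$ of an \'etale neighbourhood of the origin. The ring $B_{\mathfrak mB}$ is essentially \'etale over the Gauss valuation ring $V_n[y]_{\mathfrak mV_n[y]}$, so it is a valuation ring with the same value group as $V_n$. The ring $B/\mathfrak mB$ is a domain. Hence an element of $B\setminus\mathfrak mB$ is a non-zero-divisor on $B/aB$ for every $a\in V_n$ [EGA, 11.3.7]. It follows that $bf=a_0b'$ with $a_0\in V_n\setminus\{0\}$ and $b,b'\notin\mathfrak mB$, and then that $f=a_0f_0$ with $f_0\notin\mathfrak mB$. As $B/\mathfrak mB\subset k^*[[y]]$, some Taylor coefficient of $f_0$ is a unit. Both assertions follow.\done

\hd{3.3. Uniform series.} We call the elements of $V_n[y]^h$, and their images modulo $\pi^a$, {\it uniform}. A series on a polydisc is uniform if its product with a suitable sequence of powers of $\pi$ lies in $V_n[y]^h$. This does not depend on the choice of $n$. A morphism is uniform if its components are; by Lemma 3.2 its normalized components then lie in $V_n[y]^h$.

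Polynomials of constant degree are uniform. Uniformity is preserved by composition, by restriction to a smaller polydisc, and by the inverse and implicit function theorems. Since $\mu_n$ is finite, its action extends to the henselization, so homogeneous components of uniform elements are uniform. A homogeneous uniform element modulo $\pi^a$ therefore has a homogeneous uniform lift. We call a homomorphism $\varphi:G\to H$ uniform if $\varphi$ and the law of $G$ are uniform.

\medskip
Let $0<\delta\leqslant v(p)$ with $n\delta$ integral, so that $\cO_n/\pi^\delta=k[s]/(s^{n\delta})$. Let $(q_i)_{i\in\Omega}$ be powers of $p$, which may vary with $\nu$. An ideal $I$ of $(\cO_n/\pi^\delta)[[y]]$ has {\it shape} $(q_i)$ if it has two systems of homogeneous generators without constant term, each of constant cardinality, as follows.

\smallskip
(a) The first consists of uniform elements.

(b) The second consists of series $g_j$ in the $x_i^{q_i}$, $i\in\Omega$, for some homogeneous coordinate system $x$, not necessarily uniform. The vectors $\bar c_i$ formed by the coefficients of $x_i^{q_i}$ in the $g_j$, reduced modulo $s$, are independent in the sense of 2.1, with $\rho_i$ the weight of $x_i$.

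\hd{Lemma 3.4.} {\em Let $I$ have shape $(q_i)$, and let $r$ be the number of $i$ with $q_i=1$. Then $I$ contains $r$ homogeneous uniform elements defining a smooth formal subscheme $X$ of codimension $r$. On the base change of $X$ to $\cO_{pn}/\pi^{\delta/p}$ there is an ideal $I_1$ of shape $(q_i/p)_{q_i>1}$ such that $I_1^p$ contains the image of $I$.}

\pf Say $q_1=\dots=q_r=1$. The vectors $\bar c_1,\dots,\bar c_r$ are linearly independent, since this is so in each weight. We can therefore solve $r$ of the equations $g_j=0$ for $x_1,\dots,x_r$. Thus $V(I)$ is a graph over $V(I')$, where $I'$ is generated by homogeneous series $g'_j$ in the $x_i^{q_i}$, $i>r$. Their coefficient vectors are the $\bar c_i$ modulo $\bar c_1,\dots,\bar c_r$. These are independent: a relation among those with $i\in\Omega_\lambda$ involves only the $\bar c_l$, $l\leqslant r$, of weight $-\lambda$, and such $l$ lie in $\Omega_\lambda$.

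Choose $r$ of the uniform generators whose differentials at the origin span the same space as $dx_1,\dots,dx_r$ modulo $s$, and let $X$ be their zero locus. The $x_i$, $i>r$, are coordinates on $X$, in which $I$ restricts to $I'$. A subset $y'$ of the $y_i$ gives uniform coordinates on $X$.

Put $R=(\cO_n/\pi^\delta)[[y']]$ and $R_1=(\cO_{pn}/\pi^{\delta/p})[[y']]$. The $p$-th power map identifies $R_1$ with the subring $(\cO_n/\pi^\delta)[[y'^{\,p}]]$ of $R$. Over this subring $R$ is free, with basis the monomials $y'^J$ with all exponents $<p$. The same holds for the subrings of uniform elements. Write $g'_j=(g''_j)^p$, where $g''_j\in R_1$ is a series in the $x_i^{q_i/p}$, and let $\mathfrak a=(g''_j)$. Write each uniform generator of $I'$ as $\sum_Jy'^Jf_J^p$. By freeness, the uniform elements $f_J$ also generate $\mathfrak a$.

Let $I_1$ be generated by the homogeneous components of the elements of $\mathfrak a$. The components of the $f_J$ give (a), and those of the $g_j''$ give (b). Indeed, a relation among the new coefficient vectors for the parameter $\lambda$ yields, on adding components and taking $p$-th powers, a relation among the old ones for $p\lambda$. The last assertion is clear.\done

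\hd{Proposition 3.5.} {\em Let $\varphi$ be uniform, and fix any reduced frame.

{\rm(i)} Its type is constant.

{\rm(ii)} If $0<\delta\leqslant\min(\ve,v(p))$, there is a uniform closed immersion $\psi$ from a polydisc of dimension $d-|\Omega|$ to $G$ such that $\dep\varphi\psi\geqslant\delta/(pQ^2)$.}

\pf Let $I$ be the ideal generated by the normalized components of $\varphi$. Modulo $s$, the curve $\varphi\gamma_i$ has no term of degree $<q_i$. By 1.4 it is a series in $u^{q_i}$, or zero if $i\notin\Omega$. So $I$ has shape $(q_i)$ modulo $s$, the coordinates $x$ being given by $Y$.

Apply Lemma 3.4 repeatedly, starting with $\delta=1/n$. All the coefficient rings are then $k$. The inverse images of the successive ideals $I_a$ in $k[[y]]$ increase and have uniform generators. As $k^*[y]^h$ is noetherian, they are stationary from a constant index on. For large constant $a$ we thus have $I_a\subset I_a^p$, whence $I_a=0$. The shape of $I_a$ is then empty, so all finite $q_i$ are less than $p^a$. This proves (i).

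For $r<q_i$ we have $m_{ir}\geqslant\ve/Q$. So, by the same argument, $I$ has shape $(q_i)$ modulo $\pi^{\delta/Q}$. After $1+\log_pQ$ applications of Lemma 3.4 the ideal is zero. We obtain a uniform smooth subscheme of $V(I)$ of codimension $|\Omega|$, modulo $\pi^{\delta/(pQ^2)}$. Let $\psi$ be a homogeneous uniform lift of its parametrization, without constant term.\done

\medskip
To pass from a fixed fraction of $\delta$ to $\delta$ itself, we use the polynomials
$$\Pi(h)=\sum_{i\in\Omega}c_ih_i^{q_i},\qquad\Lambda(h)=\sum_{i\in\Omega}\ \sum_{r=p^a<q_i}a_{ir}h_i^r .$$

\hd{Lemma 3.6.} {\em Keep the hypotheses of Proposition $3.5$, and let $0<\lambda\leqslant\min(\ve,v(p))$. Let $F$ be a uniform morphism from a polydisc with coordinates $t$ to $H$. Let $h=(h_i)_{i\in\Omega}$ be series in $t$ without constant term such that $|h|\geqslant0$ and $\dep(F-\Pi(h)-\Lambda(h))\geqslant\lambda$. Then there are uniform series $h'_i$ without constant term such that $|h-h'|\geqslant\lambda$.}

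\pf Of the frame we will use only independence and the inequalities $m_{ir}\geqslant\lambda(1-r/q_i)$. These, the hypotheses and the conclusion concern normalized series modulo $\pi^\lambda$. As $\lambda\leqslant v(p)$, we may lift all the data to $k((\pi))$, and so assume that $K$ has characteristic $p$.

Write $K^{(q)}$ for the subfield of $q$-th powers. Give $x_i\in K^{(q_i)}$ the value $v(x_i)-q_i\rho_i$. By (2), the $K^{(Q)}$-linear map
$$\textstyle\bigoplus_{i\in\Omega} K^{(q_i)}\to K^{d'},\qquad(x_i)\mapsto\sum c_ix_i,$$
is an isometry onto its image. Since $K^{(Q)}$ is complete and discretely valued, it has a $K^{(Q)}$-linear left inverse $(S_i)$ which does not decrease values. For a vector of series put
$$T_i\Big(\sum_Jb_Jt^J\Big)=\sum_{q_i\mid J}S_i(b_J)^{1/q_i}\,t^{J/q_i}.$$
Then $T=(T_i)$ is additive, $T\Pi(h)=h$, and $|T(f)|\geqslant\dep f$.

Define $h^{(0)}=0$ and $h^{(j+1)}=T(F-\Lambda(h^{(j)}))$. Then
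$$h-h^{(j+1)}=T\big(\Pi(h)+\Lambda(h)-F\big)-T\Lambda(h-h^{(j)}).$$
If $|f|\geqslant\lambda-\alpha$ with $\alpha\geqslant0$, then $\dep\Lambda(f)\geqslant\lambda-\alpha/p$, because $r/q_i\leqslant1/p$ in $\Lambda$. Hence $|h-h^{(j)}|\geqslant\lambda-\lambda/p^j$. By discreteness $|h-h^{(j)}|\geqslant\lambda$ for some $j$, which depends on $\nu$. It remains to show that all the $h^{(j)}_i$ lie in the span of a fixed finite set of uniform series.

The normalized components of $F$ lie in the image $B$ of an \'etale $V_n[y]$-algebra, where $y$ denotes the normalized coordinates. As $B$ is \'etale and $k$ is perfect, $B=B^{(Q)}[s,y]$. Let $B'$ be obtained by adjoining the homogeneous components of a finite set of generators of $B$. The ring $B'^{(Q)}[s,y]$ is graded and contains $B$, so it equals $B'$. Now extend scalars to the fraction field of $V_n$ and take the part of weight zero. We obtain a constant number of uniform series $z_1,\dots,z_N$, including the $t_l$ and the components of $F$, such that $C=K[z]$ satisfies $C=C^{(Q)}[\pi,t]$.

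Let $C_D$ be the $K$-span of the monomials in $z$ of degree $\leqslant D$. Every $f\in C$ has a unique expansion $f=\sum\pi^jt^Jf_{j,J}^Q$ with all exponents in $[0,Q)$, and $f_{j,J}\in C$. For the finitely many $f=\pi^az^I$ with all exponents in $[0,Q)$, the $f_{j,J}$ lie in $C_c$ for a constant $c$. Every element of $C_D$ is a sum of such monomials multiplied by $Q$-th powers of elements of $C_{D/Q}$. So $f_{j,J}\in C_{D/Q+c}$ for $f\in C_D$.

For $b\in K^{d'}$, the series $T_i(b\,t^Jf^Q)$ is either zero or a scalar multiple of $t^{J/q_i}f^{Q/q_i}$. Hence $T_i$ maps vectors with entries in $C_D$ into $C_{D/q_i+c'}$, for a constant $c'$. Choose a constant $D\geqslant p$ with $D/(pq_i)+c'\leqslant D/q_i$ for all $i\in\Omega$. If $h^{(j)}_i\in C_{D/q_i}$ for all $i$, then $F-\Lambda(h^{(j)})$ has entries in $C_{D/p}$, and so $h^{(j+1)}_i\in C_{D/q_i}$. This induction is valid for each $\nu$ separately, and it proves the lemma.\done

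\hd{Proposition 3.7.} {\em Let $\varphi$ be uniform, fix a reduced frame, and let $0<\delta\leqslant\min(\ve,v(p))$. Then $G_\delta$ has coordinates in which the morphism $G_\delta\to G$ and the homomorphism $\varphi_\delta$ are uniform.}

\pf For $i\in\Omega$ let $\gamma'_i$ be the Taylor polynomial of $\gamma_i$ of degree $2q_i$. It is uniform by Proposition 3.5(i).

Let $\psi$ be a uniform closed immersion from a polydisc of dimension $d-|\Omega|$ to $G$, with $\dep\varphi\psi\geqslant\lambda$, where $0<\lambda<\delta$. Put $\lambda'=\min(2\lambda,\delta)$. We will replace $\psi$ by a closed immersion $\psi'$ of the same kind with $\dep\varphi\psi'\geqslant\lambda'$.

Write $\psi=Y(h)$. Then $|h|\geqslant\lambda$ by Proposition 2.3. For $i\notin\Omega$, $\varphi\gamma_i(h_i)$ has depth $\geqslant\ve$. For $i\in\Omega$, the terms of $\varphi\gamma_i(h_i)$ with $r\geqslant2q_i$ have depth $\geqslant2\lambda$. By (4), so have those for which $r$ is not a power of $p$. So (1) gives
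$$\dep\big(\varphi\psi-\Pi(h)-\Lambda(h)\big)\geqslant\lambda'.$$
Lemma 3.6 provides uniform $h'$ with $|h-h'|\geqslant\lambda'$. Put $\psi'=\psi\ominus\bigoplus_{i\in\Omega}\gamma'_i(h'_i)$. It is uniform and has the same reduction as $\psi$. The same estimates, and the additivity of $\Pi$ and $\Lambda$ modulo $p$, show that $\varphi\psi'$ agrees with $(\Pi+\Lambda)(h-h')$ up to depth $\lambda'$. Hence $\dep\varphi\psi'\geqslant\lambda'$.

Starting from Proposition 3.5(ii), a constant number of these steps gives $\dep\varphi\psi\geqslant\delta$. The reduction of $Y^{-1}\psi$ parametrizes the locus $u_i=0$ ($i\in\Omega$). Therefore
$$Y'(u,t)=\bigoplus_{i\in\Omega}\gamma'_i(u_i)\oplus\psi(t)$$
is a uniform isomorphism from a polydisc onto $G$. On the smaller polydisc where $u_i$ has weight $\rho_i+\delta/q_i$, the morphism $\varphi Y'$ has depth $\geqslant\delta$. So $Y'$ maps that polydisc to $G_\delta$. The sums of the weights of source and target have increased by the same amount, so the normalized Jacobian determinant is still a unit, and this map is an isomorphism. In the coordinates given by $Y'$, the law of $G_\delta$ and $\varphi_\delta$ are restrictions of uniform series.\done

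\hd{Theorem 3.8.} {\em Let $\varphi:G\to H$ be uniform, and let $0<\tau\leqslant c\,v(p)$ for a constant $c$. Then there are a constant $m$ and numbers $0=\tau_0<\dots<\tau_m=\tau$, with constant denominators, having the following properties.

{\rm(i)} The condition $\dep\varphi x\geqslant\tau_j$ is represented by a uniform morphism $G_{\tau_j}\to G$, and $\varphi_{\tau_j}:G_{\tau_j}\to H(\tau_j)$ is uniform.

{\rm(ii)} For $j<m$, $\varphi_{\tau_j}$ has a reduced frame with $\ve\geqslant\tau_{j+1}-\tau_j$.}

\pf We cut $[0,\tau]$ into a constant number of intervals, and may thus assume that $\tau\leqslant v(p)$. Choose a reduced frame. Its type is constant, and we argue by induction on it. Modify the frame as in Proposition 2.4. If $\ve\geqslant\tau$, we are done by Proposition 3.7. Otherwise put $\tau_1=\ve$, which has constant denominator. Then $\varphi_\ve$ is uniform by Proposition 3.7 and has a reduced frame of smaller type. The induction hypothesis applies to $\varphi_\ve$ and $\tau-\ve$.\done

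\sect{4. Component groups}

\hd{4.1. Approximate fixed points.} Let $L/K$ be a finite Galois extension over which $A$ has semi-abelian reduction, and let $\Theta$ be its group, of order $e$. We extend $v$ to $L$. Let $\sE$ be the identity component of the N\'eron model of $A_L$. Then $\sG={\rm R}_{\cO_L/\cO}(\sE)$ is smooth with connected fibres, $\Theta$ acts on it, and $A=\sG_K^\Theta$. The kernel of $\Phi(A)\to\Phi(A_L)$ is
$$\Psi=\sG(\cO)^\Theta/\sA^\circ(\cO).$$
The norm $\sum_\theta\theta$ extends to a homomorphism $\sG\to\sA^\circ$. In particular $e$ kills $\Psi$.

Let $\tau\geqslant0$ be rational and $R$ a flat $\cO$-algebra. Let $E_\tau(R)\subset\sG(R)=\sE(\cO_L\otimes R)$ be the group of points which vanish modulo the ideal $\{a\in\cO_L\mid v(a)\geqslant\tau\}$. Put
$$P_\tau(R)=\{x\in\sG(R)\mid\theta x-x\in E_\tau(R)\ \text{for all}\ \theta\in\Theta\}.$$
We omit $R$ when $R=\cO$.

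On flat $\cO$-algebras $R$ with $R/\pi R$ reduced, $P_\tau$ is represented by a smooth $\cO$-group scheme $\sP_\tau$ of finite type. It is enough to see this for $\tau\in\frac1e\bZ$. Take $\sP_0=\sG$. Let $\sE_\tau$ be the $e\tau$-fold dilatation of $\sE$ along its zero section. Given $\sP_\tau$, the maps $\theta-1$ induce a homomorphism
$$f_\tau:(\sP_\tau)_k\to(\sE_\tau)_k^{\,e}.$$
Its reduced kernel $Z_\tau$ is a smooth subgroup, and we take for $\sP_{\tau+1/e}$ the dilatation of $\sP_\tau$ along $Z_\tau$ [BLR, 3.2].

For $\tau\notin\frac1e\bZ$ we put $Z_\tau=(\sP_\tau)_k$. In all cases, a point of $P_\tau(R)$ reduces into $Z_\tau$ if and only if it lies in $P_{\tau'}(R)$ for some $\tau'>\tau$. Let $\kappa(\tau)$ and $\zeta(\tau)$ be the numbers of components of $(\sP_\tau)_k$ and of $Z_\tau\cap(\sP_\tau^\circ)_k$ respectively. Note that $\kappa(0)=1$.

\hd{Proposition 4.2.} {\em Let ${\rm Tr}_{L/K}(\cO_L)=\pi^b\cO$. Then $|\Psi|\leqslant\kappa(3b+1)$.}

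\pf Let $\lambda>2b$ be an integer. We first recall two standard facts:

\smallskip
(a) a cocycle $(c_\theta)$ with values in $E_\lambda$ is the coboundary of an element of $E_{\lambda-b}$;

(b) a $\Theta$-fixed element $x$ of $E_\lambda$ is the norm of an element of $E_{\lambda-b}$.

\smallskip\noindent
To see them, choose $a\in\cO_L$ of trace $\pi^b$. In coordinates on $\sE$, the law of $E_{\lambda-b}$ is additive and the action of $\Theta$ is semilinear, modulo $E_{2\lambda-2b}$. So $-\pi^{-b}\sum\theta(a)c_\theta$ and $\pi^{-b}ax$ solve the two problems modulo $E_{2\lambda-2b}$. As $2\lambda-2b>\lambda$, successive approximation gives exact solutions.

Let $\tau=3b+1$. By (a), $P_\tau=\sG(\cO)^\Theta+(P_\tau\cap E_{\tau-b})$. So the subgroup $U=\sA^\circ(\cO)+(P_\tau\cap E_{\tau-b})$ has finite index in $P_\tau$. The first summand is the image of a homomorphism $\sA^\circ\to\sP_\tau$, and the second is the kernel of $\sP_\tau(\cO)\to\sG(\cO/\pi^{\tau-b})$. Hence $U$ is the inverse image of a closed subgroup of the algebraic $k$-group $\sP_\tau(\cO/\pi^{\tau-b})$ given by the Greenberg functor. Having finite index, $U$ contains $\sP_\tau^\circ(\cO)$.

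By (b), $A(K)\cap E_{\tau-b}$ consists of norms, so it lies in $\sA^\circ(\cO)$. Thus $A(K)\cap U=\sA^\circ(\cO)$, and $\Psi$ embeds in $P_\tau/U$.\done

\hd{4.3. The formal groups.} Assume that $p>0$. Choose a uniformizer $\varpi$ of $L$ and coordinates $z_1,\dots,z_g$ on $\sE$ along its zero section. Write $z_j=\sum_{0\leqslant i<e}u_{ij}\varpi^i$, and let $G$ be the polydisc in which $u_{ij}$ has weight $-i/e$. A morphism from a polydisc to $G$ is the same as a $g$-tuple of series over $L$, without constant term and with $w\geqslant0$. So $G$ is a group on which $\Theta$ acts, and depth on $G$ is the filtration by the $E_\tau$. We apply \S2 to
$$\varphi=(\theta-1)_{\theta\in\Theta}:G\to H=G^e .$$
Suppose that the condition $\dep\varphi x\geqslant\tau$ is represented by $G_\tau\simeq D(\rho)$. The universal property of $\sP_\tau$, applied to power series rings over $\cO$, shows that its completion along the zero section represents the $\mu_n$-fixed points of $G_\tau$. By 1.2,
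$$\widehat{\sP}_\tau\simeq D(\lceil\rho\rceil).\eqno(5)$$

\hd{Proposition 4.4.} {\em Suppose that $G_\tau$ exists and that $\varphi_\tau$ has a reduced frame with $\ve\geqslant\delta>0$. Then $\kappa(\tau+\delta)\leqslant\kappa(\tau)\,\zeta(\tau)$.}

\pf Put $\tau'=\tau+\delta$, and identify $G_\tau$ with $D(\rho)$ by means of the frame. Let $M\subset P_\tau$ be the image of the group of points of $G_\tau$, and let $P'=\sP^\circ_{\tau'}(\cO)$.

We first show that $M\cap P_{\tau'}\subset P'$. An element of this group is the image of a point $x$ with $|x|\geqslant\delta$, by Proposition 2.3. Substituting $Tx$ for $x$ gives a point of $P_{\tau'}$ with values in the ring $\cO\langle T\rangle$ of restricted power series. Its reduction is a morphism $\mathbb A^1_k\to(\sP_{\tau'})_k$ which joins the origin to the reduction of $x$. So $x\in P'$.

Next we show that $M+P'$ contains every element of $P_\tau$ which reduces into $Z_\tau^\circ$. By (5), $M$ contains the kernel of reduction. It therefore suffices to show that $M+P'$ maps onto $Z^\circ_\tau(k)$. Let $d=\dim G$, and let $r$ be the number of $i\in\Omega$ with $\rho_i\in\bZ$.

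Lift a parametrization of the formal group of $Z_\tau$ to a morphism $h$ from a polydisc of weight zero to $D(\lceil\rho\rceil)$. Then $\dep\varphi_\tau h>0$, so $w(h_i)>\rho_i$ for $i\in\Omega$ by Proposition 2.3. Hence $\dim Z_\tau\leqslant d-r$.

Now put $u_i=\pi^{\lceil\rho_i\rceil}T_i$ if $\rho_i\notin\bZ$, and $u_i=0$ otherwise. This defines a point of $P_\tau$ over a ring of restricted power series. Its reduction is a morphism from an affine space to $Z_\tau^\circ$, whose $k$-points come from $M$. The image of its differential at the origin contains the coordinate directions with $\rho_i\notin\bZ$. By (5), applied to $\tau$ and $\tau'$, the image of the differential of $(\sP^\circ_{\tau'})_k\to Z^\circ_\tau$ contains the directions with $i\notin\Omega$. The sum of these two morphisms thus has rank at least $d-r$, and so is dominant. Hence the image of $M+P'$ contains a dense open subset of $Z^\circ_\tau(k)$. Being a subgroup, it contains $Z^\circ_\tau(k)$.

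By these two assertions, an element of $P_{\tau'}$ which reduces into $Z_\tau^\circ$ lies in $P'$. So $P'$ has index at most $\zeta(\tau)$ in $P_{\tau'}\cap\sP^\circ_\tau(\cO)$. The latter group has index at most $\kappa(\tau)$ in $P_{\tau'}$.\done

\hd{Lemma 4.5.} {\em In the setting of $3.1$, let $A$ be principally polarized and of constant dimension, and let $L=K(A[\ell])$, where $\ell\in\{3,4\}$ is prime to $p$. Then the coordinates $z$ can be chosen so that $\varphi$ is uniform. Moreover, if $G_\tau\to G$ is uniform, then $\zeta(\tau)$ is constant.}

\pf The group $\Theta\subset{\rm GL}_{2g}(\bZ/\ell)$ is constant. Let $V_L$ be the ultraproduct of the rings $\cO_L$. The moduli space of principally polarized abelian varieties with level $\ell$ structure is open in an algebraic space which is proper over $\bZ[1/\ell]$, and over which the universal family extends to a semi-abelian scheme [FC, IV.6.7, IV.6.9]. The $\cO_L$-point defined by $A_L$ lifts to a fixed affine \'etale cover of this space, as $\cO_L$ is strictly henselian. So the sequence $\sE$ comes from a single semi-abelian scheme over $V_L$.

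On generic fibres, the elements of $\Theta$ act by semilinear isomorphisms of polarized abelian varieties. These are parametrized by schemes of finite type, so they are defined over the fraction field of $V_L$. Over a normal noetherian base, a homomorphism of semi-abelian schemes extends from a dense open subset [FC, I.2.7]. Applying this to a finitely generated normal subring of $V_L$, we see that the action is defined over $V_L$.

Choose \'etale coordinates $z$ over $V_L$. The group law and the action of $\Theta$ are then given by elements of the henselizations of $V_L[z,z']$ and $V_L[z]$. The elements $(\varpi/s)^i$, $0\leqslant i<e$, form a basis of a finite $V_e$-algebra containing $V_L$, and $z_j=\sum_iy_{ij}(\varpi/s)^i$ in normalized coordinates. The tensor product of this algebra with $V_e[y]^h$ is henselian along $(y)$. So we can make this substitution and expand in the basis. This shows that $\varphi$ and the law of $G$ are uniform.

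For the last assertion we may assume that $\tau\in\frac1e\bZ$. By (5), the morphism $\widehat\sP_\tau\to G$ is uniform in suitable coordinates of weight zero. It therefore comes from a point $x$ of $\sG$ with values in an affine \'etale neighbourhood $W$ of the zero section of $\mathbb A^d_{V_1}$. By Lemma 3.2, after refining $W$, each $\theta x-x$ vanishes modulo $\varpi^{e\tau}$. For each $\nu$ we thus obtain a morphism $W\to\sP_\tau$ which is \'etale along the zero section.

The composite of $W_k\to(\sP_\tau)_k$ with $f_\tau$ comes from a single morphism of schemes of finite type over $k^*$. Indeed, its target is $\sE_k^e$ if $\tau=0$. If $\tau>0$ its target is an affine space, and it is given by the functions $\varpi^{-e\tau}z_j(\theta x-x)$. This morphism descends to a finitely generated ring, so the number of connected components of its fibres is bounded independently of $\nu$ [EGA, 9.7.9].

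The image of $W_k$ contains a dense open subset of $(\sP^\circ_\tau)_k$. Hence it meets every component of a general translate of $Z_\tau\cap(\sP_\tau^\circ)_k$. The corresponding fibre in $W_k$ has at least $\zeta(\tau)$ connected components, and so $\zeta(\tau)$ is bounded.\done

\hd{Theorem 4.6.} {\em For every $g$ there is a constant $c(g)$ with the following property. For every field $K$ as in the Introduction, every abelian $K$-variety $A$ of dimension $g$, and every finite extension $K'/K$, the kernel of $\Phi(A)\to\Phi(A_{K'})$ has order at most $c(g)$.}

\pf The product $(A\times A^\vee)^4$ has a principal polarization [Za], and N\'eron models commute with products. So we may assume that $A$ is principally polarized. Let $L=K(A[\ell])$, with $\ell\in\{3,4\}$ invertible in $k$. Then $e\leqslant|{\rm GL}_{2g}(\bZ/\ell)|$, and $A_L$ has semi-abelian reduction [SGA7, 4.7]. Consequently $\Phi(A_L)\to\Phi(A_{LK'})$ is injective [BLR, 7.4], and it suffices to bound $|\Psi|$.

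If $e$ is invertible in $k$, then $\sA^\circ(\cO)$ is $e$-divisible. So $\Psi$ is contained in a quotient of $A(K)[e]$, and $|\Psi|\leqslant e^{2g}$.

Suppose then that there is a sequence of examples with $|\Psi|\to\infty$. We have $p\mid e$ for almost all of them, so we may take $p$ and $\ell$ to be constant and use the conventions of 3.1. Let $\tau=3b+1$, with $b$ as in Proposition 4.2. As ${\rm Tr}(1)=e$, we have $b\leqslant v(e)$, and so $\tau\leqslant(3e+1)v(p)$.

By Lemma 4.5, $\varphi$ is uniform. Theorem 3.8 gives $0=\tau_0<\dots<\tau_m=\tau$ with $m$ constant. Propositions 4.2 and 4.4 now show that
$$|\Psi|\leqslant\kappa(\tau)\leqslant\zeta(\tau_0)\cdots\zeta(\tau_{m-1}).$$
The right side is constant by Lemma 4.5. This is a contradiction.\done

\hd{Corollary 4.7.} {\em There is a constant $c'(g)$ such that $\Phi(A)$ has a subgroup of index at most $c'(g)$ generated by $t$ elements. In particular, the number of generators of $\Phi(A)$ is bounded in terms of $g$, and $|\Phi(A)|\leqslant c'(g)$ if $t=0$.}

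\pf Let $L=K(A[\ell])$ as above. The monodromy pairing gives a $\Theta$-equivariant exact sequence
$$0\to X'\to X_*\to\Phi(A_L)\to0,$$
where $X_*$ is the cocharacter lattice of the maximal torus of $\sE_k$ and $X'$ is a lattice of the same rank ([SGA7, 11.5], [FC, III.8]).

The rank of $X_*^\Theta$ is $t$. Indeed, let $V$ be a rational Tate module of $A$ at a prime invertible in $k$, and $I$ the absolute Galois group of $K$. By Grothendieck's orthogonality theorem [SGA7, 2.4], the toric part of $V$ over $K$ is the kernel of $V^I\to V_I$. This is the space of $\Theta$-invariants of the corresponding kernel over $L$.

The image of $\Phi(A)$ lies in $\Phi(A_L)^\Theta$. In this group the image of $X_*^\Theta$ has index at most $|{\rm H}^1(\Theta,X')|\leqslant e^g$. So $\Phi(A)/\Psi$ has a subgroup of index at most $e^g$ generated by $t$ elements. Lifts of these elements generate a subgroup of $\Phi(A)$ of index at most $c(g)e^g$.\done

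\hd{Remark 4.8.} Let $A$ be an abelian variety of dimension $g$ over a global field of any characteristic. By Corollary 4.7, its Tamagawa number is at most $c'(g)$ at every place of toric rank zero, in particular at every place of potentially good reduction. This includes the wildly ramified places.

\bigskip
\centerline{\bf References}
\medskip
{\parindent0pt\parskip1mm

[ATW] D.\,Abramovich, M.\,Temkin and J.\,W{\l}odarczyk, {\it Functorial embedded resolution via weighted blowings up.} Algebra Number Theory {\bf 18}(2024).

[An] G.\,Anderson, {\it An elementary approach to $L$-functions mod $p$.} J.\,Number Theory {\bf 80}(2000).

[BLR] S.\,Bosch, W.\,L\"utkebohmert and M.\,Raynaud, {\it N\'eron models.} Springer-Verlag (1990).

[BX] S.\,Bosch and X.\,Xarles, {\it Component groups of N\'eron models via rigid uniformization.} Math.\,Ann.\,{\bf 306}(1996).

[CGP] B.\,Conrad, O.\,Gabber and G.\,Prasad, {\it Pseudo-reductive groups}, 2nd ed. Cambridge University Press (2015).

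[DK] L.\,van den Dries and F.-V.\,Kuhlmann, {\it Images of additive polynomials in $\mathbb F_q((t))$ have the optimal approximation property.} Canad.\,Math.\,Bull.\,{\bf 45}(2002).

[DS] L.\,van den Dries and K.\,Schmidt, {\it Bounds in the theory of polynomial rings over fields. A nonstandard approach.} Invent.\,Math.\,{\bf 76}(1984).

[E1] B.\,Edixhoven, {\it N\'eron models and tame ramification.} Compositio Math.\,{\bf 81}(1992).

[E2] B.\,Edixhoven, {\it On the prime-to-$p$ part of the groups of connected components of N\'eron models.} Compositio Math.\,{\bf 97}(1995).

[ELL] B.\,Edixhoven, Q.\,Liu and D.\,Lorenzini, {\it The $p$-part of the group of components of a N\'eron model.} J.\,Algebraic Geom.\,{\bf 5}(1996).

[FC] G.\,Faltings and C.-L.\,Chai, {\it Degeneration of abelian varieties.} Springer-Verlag (1990).

[EGA] A.\,Grothendieck, {\it \'El\'ements de g\'eom\'etrie alg\'ebrique} IV$_3$. Publ.\,Math.\,IHES {\bf 28}(1966).

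[SGA7] A.\,Grothendieck, {\it Mod\`eles de N\'eron et monodromie.} Expos\'e IX of SGA\,7\,I, Lecture Notes in Math.\,{\bf 288} (1972).

[HN] L.\,H.\,Halle and J.\,Nicaise, {\it N\'eron models and base change.} Lecture Notes in Math.\,{\bf 2156} (2016).

[LO] H.\,W.\,Lenstra and F.\,Oort, {\it Abelian varieties having purely additive reduction.} J.\,Pure Appl.\,Algebra {\bf 36}(1985).

[L1] D.\,Lorenzini, {\it Groups of components of N\'eron models of Jacobians.} Compositio Math.\,{\bf 73}(1990).

[L2] D.\,Lorenzini, {\it On the group of components of a N\'eron model.} J.\,Reine Angew.\,Math.\,{\bf 445}(1993).

[OV] O.\,Overkamp and I.\,Vanni, {\it Unirational algebraic groups and tame ramification.} arXiv:2604.18436 (2026).

[P] G.\,Prasad, {\it Finite group actions on reductive groups and buildings and tamely-ramified descent in Bruhat-Tits theory.} Amer.\,J.\,Math.\,{\bf 142}(2020).

[Si] J.\,H.\,Silverman, {\it The N\'eron fiber of abelian varieties with potential good reduction.} Math.\,Ann.\,{\bf 264}(1983).

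[Za] Yu.\,G.\,Zarhin, {\it A finiteness theorem for unpolarized abelian varieties over number fields with prescribed places of bad reduction.} Invent.\,Math.\,{\bf 79}(1985).

[Zi] T.\,Zink, {\it Cartiertheorie kommutativer formaler Gruppen.} Teubner (1984).

}
\end{document}
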